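\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\crk}{cr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\title{On the least border rank of a wild polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A homogeneous polynomial is wild if its smoothable rank exceeds its border rank.
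Buczy\'nska and Buczy\'nski proved that wild cubics exist precisely in five or more variables.
For every degree $d\ge 3$ and every number of variables $n\ge 4$, we decide whether wild forms exist and we find their least border rank.
It is $d+2$, with four exceptions.
In four variables there are no wild cubics and no wild quartics.
For quartics in five variables the least border rank is $10$, and for sextics in four variables it is $13$.
We also prove that, up to a choice of coordinates, there is only one wild cubic in five variables.
\end{abstract}

\maketitle

\section{Introduction}

The base field $k$ is algebraically closed and has characteristic $0$.

Let $V$ be a vector space of dimension $n$, let $f\in S^dV$, and let $v_d\colon \PP V\to\PP(S^dV)$ be the Veronese embedding.
The \emph{border rank} $\br(f)$ is the least $r$ such that $f$ is a limit of sums of $r$ powers of linear forms, that is, $[f]$ lies on the secant variety $\sigma_r(v_d(\PP V))$.
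The \emph{cactus rank} $\crk(f)$ is the least length of a finite scheme $R\subset\PP V$ such that $[f]$ is in the linear span of $v_d(R)$.
Allowing only smoothable $R$ gives the \emph{smoothable rank} $\sr(f)$.
Both $\br(f)$ and $\crk(f)$ are at most $\sr(f)$.
Following \cite{BB15}, we call $f$ \emph{tame} if $\br(f)=\sr(f)$, and \emph{wild} otherwise.
Thus $\sigma_r(v_d(\PP V))$ is the union of the spans of smoothable schemes of length $r$ for as long as $r$ is below the least border rank of a wild form.

Forms of border rank at most $d+1$ are tame, and so are quadrics and binary forms, see \cite[Section~3]{BB15}.
The main theorem of \cite{BB15} says that cubics in at most four variables are tame, while the Perazzo cubic
\begin{equation}\label{equ_perazzo}
   x_0^2y_0-(x_0+x_1)^2y_1+x_1^2y_2
\end{equation}
has border rank $5$ and smoothable rank $6$.
Huang, Micha{\l}ek and Ventura \cite{HMV} proved that a concise form of border rank $n$ is wild if and only if its Hessian vanishes, and they gave wild forms of every degree $d\ge3$.
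Further examples are due to Dias and Gondim \cite{DG}, and both papers contain a wild quintic in four variables.
Ma\'ndziuk \cite[Section~3]{Ma} found such a quintic of border rank $7$, and proved that quartics in four variables of border rank at most $6$ are tame.
For ternary forms, which we do not consider here, see \cite{Ma,JM}.

We extend the theorem of \cite{BB15} to all degrees, with the exact threshold in each case.

\begin{thm}\label{thm_main}
Consider forms of degree $d\ge3$ in $n\ge4$ variables.
\begin{itemize}
\item If $n=4$ and $d\le4$, then all forms are tame.
\item In all other cases wild forms exist, and their least border rank is
\[
\begin{cases}
10&\text{if }(n,d)=(5,4),\\
13&\text{if }(n,d)=(4,6),\\
d+2&\text{otherwise.}
\end{cases}
\]
In the two special cases the minimum is attained by
\begin{align*}
f_4&=x_0^2y_1y_2+x_0x_1(y_1^2+2y_0y_2)+x_1^2y_0y_1,\\
f_6&=x_0^4y_1^2+12x_0^2x_1^2y_0y_1+x_1^4y_0^2.
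\end{align*}
\end{itemize}
\end{thm}

We also show that the example of \cite{BB15} is the only one in its degree and number of variables.

\begin{thm}\label{thm_cubics}
A cubic in five variables is wild if and only if it is equal to \eqref{equ_perazzo} in some basis.
\end{thm}

In particular, the smoothable rank is at most $10$ for every quartic in four variables, and at most $8$ for every cubic in five variables.
For border rank $5$, Theorem~\ref{thm_cubics} follows from \cite{HMV} and the classical description of cubics with vanishing Hessian. The new cases are border ranks $6$, $7$ and $8$.
Along the way we describe all wild forms of border rank $d+2$ (Proposition~\ref{prop_d_plus_2}).

Most of the work goes into the claims of tameness.
In Section~\ref{sect_structure} we attach a line to every wild form of border rank $r\le 2d+1$.
Modulo the tangent spaces along that line, the form is governed by linear algebra in dimension $r-d-2$.
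In Section~\ref{sect_tame} we use this to construct short apolar schemes.
Section~\ref{sect_wild} contains the wild examples.

\section{General bounds}

\subsection{Notation and known facts}

The ring $S=\Sym V^*$ acts on $\Sym V$ by differentiation, denoted $\hook$.
We also view $f\in S^dV$ as the functional $f(p)=\frac1{d!}\,p\hook f$ on $S_d$.
The Hilbert function of $S/\Ann(f)$ is $H_f$.
For a scheme $R\subset\PP V$ we write $\spn R_i\subset S^iV$ for the span of $v_i(R)$.
For a two-dimensional subspace $L\subset V$ we put
\[
   T_L=V\cdot S^{d-1}L\subset S^dV .
\]
If $I\subset S$ is the ideal generated by $L^\perp\subset V^*$, then $T_L$ consists of the forms that vanish on $(I^2)_d$.
We use the following results.

\begin{enumerate}
\item[(F1)] The three ranks do not change when $V$ is enlarged, and each is at least $H_f(i)$ for all $i$.
We have $f\in\spn R_d$ if and only if $I(R)\subset\Ann(f)$ \cite[Section~3]{BB15}.
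If this holds and $R$ has length at most $H_f(i)$, then comparing dimensions gives $I(R)_i=\Ann(f)_i$.
\item[(F2)] Every form in $T_L$ has border rank at most $d+2$. This is \cite[Prop.~2.6]{BB15} applied to $d+2$ points of $\PP L$.
\item[(F3)] If $\crk(f)\le13$, then $\crk(f)=\sr(f)$. Indeed, the cactus rank is attained by a Gorenstein scheme \cite[Lem.~2.3]{BB14}, and Gorenstein schemes of length at most $13$ are smoothable \cite{CJN}.
\item[(F4)] If a scheme of length at most $2d+1$ does not impose independent conditions on forms of degree $d$, then it meets some line in length at least $d+2$ \cite[Lem.~34]{BGI}.
\item[(F5)] The varieties $\sigma_9(v_4(\PP^3))$ and $\sigma_7(v_3(\PP^4))$ are hypersurfaces \cite{AH}.
\end{enumerate}

\subsection{Forms coming from finite algebras}

The first lemma is standard.

\begin{lemma}\label{lem_algebra}
Let $A$ be a finite $k$-algebra, let $\Phi\in A^*$, and let $v\in A\otimes V$ be non-zero modulo each maximal ideal.
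Then $f=\Phi(v^d)$ has $\crk(f)\le\dim A$.
If $A$ is smoothable, then also $\sr(f)\le\dim A$.
\end{lemma}

\begin{proof}
We may assume $n\ge 2$.
The element $v$ defines a morphism $\Spec A\to\PP V$, and $f$ is in the span of its image.
Given a smoothing of $A$ over $k[[t]]$, a general lift of $v$ embeds the generic fibre in $\PP V$.
The flat limit is smoothable of length $\dim A$, and it contains the image of $\Spec A$.
\end{proof}

Below, $\Res$ denotes the sum of the residues of a rational function of $t$ at all finite points.

\begin{lemma}\label{lem_doubling}
Let $\Delta$ be an effective divisor of degree $w$ on a line or on a smooth conic in $\PP V$.
Then every $f\in V\cdot\spn\Delta_{d-1}+\spn{2\Delta}_d$ has $\sr(f)\le2w$.
\end{lemma}

\begin{proof}
Parametrise an affine part of the curve containing $\Delta$ by $c\in V[t]$, and let $g\in k[t]$ be the equation of $\Delta$.
There are $q\in V[t]$ and $h\in k[t]$ such that
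\[
   f=\Res\bigl(d\cdot qc^{d-1}/g+hc^d/g^2\bigr).
\]
The algebra $A=k[t,z]/(z^2,\,g-zh)$ has dimension at most $2w$.
It is planar, hence smoothable \cite{Fo}.
The functional $\Phi(p_0+zp_1)=\Res(p_1/g+hp_0/g^2)$, where $p_i\in k[t]$, is well defined on $A$, and $f=\Phi((c+zq)^d)$.
\end{proof}

\subsection{Secant hypersurfaces}

\begin{lemma}\label{lem_hypersurface}
Suppose that $r\le12$, that $\sigma_r(v_d(\PP V))$ is a hypersurface, and that all its points have cactus rank at most $r$.
Then every $f$ outside it has $\br(f)=\sr(f)=r+1$.
\end{lemma}

\begin{proof}
Let $D$ be the equation of the hypersurface.
As $D(f)\ne0$, Euler's formula shows that the differential of $D$ at $f$ is non-zero.
Powers span $S^dV$, so for some $v\in V$ the polynomial $\lambda\mapsto D(f-\lambda v^d)$ is not constant and has a root.
Thus $\crk(f)\le r+1\le\br(f)$, and (F3) applies.
\end{proof}

\section{Wild forms of border rank at most $2d+1$}\label{sect_structure}

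\subsection{Adding variables}

A form is \emph{concise} if no non-zero linear form annihilates it.
The next lemma is the symmetric version of the unrestriction theorem of Jagie{\l}{\l}a and Jelisiejew \cite{JJ}.
We include a proof.

\begin{lemma}\label{lem_unrestriction}
If $d\ge 2$ and $\br(f)\le r$, then there are a space $\hat V$ of dimension $r$, a concise $\hat f\in S^d\hat V$ of border rank $r$, and a linear map $\rho\colon\hat V\to V$ with $\rho(\hat f)=f$.
\end{lemma}

\begin{proof}
Let $K=k((t^{\mathbb R}))$ be the field of Hahn series and let $O$ be its valuation ring.
The field is spherically complete with value group $\mathbb R$, so every ultrametric norm on $K^r$ has an orthonormal basis.
Write $f$ as the reduction of $\sum_{i=1}^rv_i^d\in S^dV\otimes O$, where $v_i\in V\otimes K$.
Let $\iota\colon V^*\to K^r$ be the evaluation at the $v_i$, and let $\phi$ be the $d$-linear form on $K^r$ associated with the sum of the $d$-th powers of the coordinates.

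Consider the ultrametric norms on $K^r$ such that
\[
  |\phi(z_1,\dots,z_d)|\le\|z_1\|\cdots\|z_d\| \ \text{ for all } z_j\in K^r,
  \qquad \|\iota(\alpha)\|\le1\ \text{ for all }\alpha\in V^*.
\]
One of them has unit ball $O\cdot\iota(V^*)+t^NO^r$ with $N\gg0$.
The infimum of a chain of such norms is a seminorm satisfying the same inequalities, and it is a norm because $\phi$ is concise.
By Zorn's lemma there is a minimal such norm.
Let $e_1,\dots,e_r$ be an orthonormal basis for it, let $\hat V^*$ be the reduction of its unit ball, and let $\hat f$ and $\rho^*$ be the reductions of $\phi$ and $\iota$.
Then $\rho(\hat f)=f$, and $\hat f$ satisfies the equations of the $r$-th secant variety.

Suppose $\hat f$ is not concise.
After a change of basis over $k$, we have $|\phi(e_1,e_{i_2},\dots,e_{i_d})|<1$ for all indices.
For small $\epsilon>0$, the norm with orthonormal basis $t^{-\epsilon}e_1,e_2,\dots,e_r$ then contradicts minimality.
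\end{proof}

\subsection{Models along a line}

Fix a two-dimensional $L\subset V$, with ideal $I\subset S$ and ideal sheaf $\cI$.
Since $\cI$ is locally generated by a regular sequence, $S^2\cI=\cI^2$.

By a \emph{chart} we mean a pair $\ell,\ell'\in V^*$ restricting to a basis of $L^*$.
Setting $\ell=1$ and $t=\ell'/\ell$, we obtain the affine coordinate ring $P=k[t,u_1,\dots,u_{n-2}]$, where the $u_i$ form a basis of $L^\perp$.
The ideal of the line is $J=(u_1,\dots,u_{n-2})$, and $f$ becomes a functional on the polynomials of degree at most $d$.

Let $M$ be a sheaf of finite length supported where $\ell\neq0$.
A functional $\psi$ on $H^0((S^2M)(d))$ is then the same as a symmetric bilinear form $B$ on the $P$-module $M$ for which $P$ acts by self-adjoint operators.
Whether $B$ is non-degenerate does not depend on the chart.

\begin{defin}
A \emph{model} of $f$ along $L$ is a surjection $\pi\colon\cI\to M$ onto a sheaf of finite length, together with a functional $\psi$ as above, such that $B$ is non-degenerate and $f=\psi\circ S^2\pi$ on $(I^2)_d$.
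The \emph{length} of the model is the length of $M$.
\end{defin}

In a chart, a model is given by a vector space $M$ with a symmetric form $B$, a linear map $\pi\colon L^\perp\to M$, and commuting self-adjoint operators $X_\alpha$, linear in $\alpha\in V^*$.
They satisfy $X_\ell=1$ and
\begin{equation}\label{equ_model}
  X_u\pi(u')=X_{u'}\pi(u),\qquad f(puu')=B\bigl(p(X)\pi(u),\pi(u')\bigr)
\end{equation}
for $u,u'\in L^\perp$ and $p\in S_{d-2}$.
The first condition says that $\pi$ extends to a $P$-linear map $J\to M$.
Conversely, any such data give a model of length at most $\dim M$: pass to the image of $J$ and divide by the radical of $B$.
This is a relative form of the description of apolar schemes by commuting multiplication operators, as in \cite{BCMT}.

\subsection{The line attached to a wild form}

\begin{prop}\label{prop_structure}
Let $d\ge3$ and let $f\in S^dV$ be wild of border rank $r\le2d+1$.
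Then $s=r-d-2$ is non-negative, and there are subspaces $L\subset V'\subset V$ with $\dim L=2$ and $\dim V'\le s+2$, such that
\[
   f\in T_L+S^dV'.
\]
Moreover:
\begin{enumerate}
\item[(a)] if $d=3$, then the image of $V^*\hook f$ in $S^2(V/L)$ has dimension at most $2$;
\item[(b)] if $d\ge4$, then $f$ has a model along $L$ of length at most $s$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the line.}
Take $\hat f$ and $\rho$ from Lemma~\ref{lem_unrestriction}, and write $\hat f=\lim_{t\to0}\sum_{i=1}^rp_i(t)^d$.
By conciseness the $p_i(t)$ are linearly independent.
Let $R\subset\PP\hat V$ be the flat limit of these $r$ points, and put $W_j=\lim_{t\to0}\spn{p_1(t)^j,\dots,p_r(t)^j}$.
For $j\ge1$ the space $W_j$ has dimension $r$ and contains $\spn R_j$.
Also $\hat f\in W_d$ and $\hat V^*\hook W_d\subset W_{d-1}$.
By conciseness,
\begin{equation}\label{equ_derivatives}
   W_{d-1}=\hat V^*\hook\hat f .
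\end{equation}

The scheme $R$ is disjoint from $\PP(\ker\rho)$.
Otherwise some $[p_i(t)]$ tends to a point of $\PP(\ker\rho)$.
Acting by a family of automorphisms of $\hat V$ that tends to the identity, we could make $[p_i(t)]$ constant.
Applying $\rho$ would then give $\br(f)<r$.

If $\spn R_d=W_d$, then Lemma~\ref{lem_algebra} gives $\sr(f)\le r$, which is false.
So by (F4) there is a line $\PP\hat L$ meeting $R$ in length at least $d+2$.
In particular $S^j\hat L\subset W_j$ for $j\le d$.

Let $Y=\{\xi\in\hat V^*:\xi\hook\hat f\in S^{d-1}\hat L\}$.
By \eqref{equ_derivatives} it maps isomorphically onto $S^{d-1}\hat L$, so $\dim Y=d$.
We claim that $Y\subset\hat L^\perp$.
Let $c$ be the dimension of the image of $Y$ in $\hat L^*$.
For $\xi\in Y$ and $\xi'\in Y\cap\hat L^\perp$ we have $\xi\hook(\xi'\hook\hat f)=\xi'\hook(\xi\hook\hat f)=0$.
Thus $c$ independent linear operators annihilate a $(d-c)$-dimensional space of binary forms of degree $d-1$.
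As $d\ge3$, this forces $c=0$.

Hence $\hat L^\perp/Y$ has dimension $s$, so $s\ge0$.
Also $\hat f\in T_{\hat L}+S^d(Y^\perp)$, where $Y^\perp\supset\hat L$ has dimension $s+2$.
Choose any two-dimensional $L\supset\rho(\hat L)$ and put $V'=L+\rho(Y^\perp)$.
This proves the first claim.

For $p\in S^{d-2}\hat V^*$ define a symmetric form on $G_1=\hat L^\perp/Y$ by $B_p(u,u')=\hat f(puu')$.
By the definition of $Y$, these forms have no common kernel.

\smallskip
\emph{Step 2: proof of (a).}
The image of $\alpha\hook f$ in $S^2(V/L)$ is, up to a constant, the pull-back of $B_{\rho^*\alpha}$ to $L^\perp$.
Since $s\le 2$, we only have to exclude the case in which $s=2$, $r=7$, and the $B_\alpha$ for $\alpha\in\hat V^*$ give all symmetric forms on $G_1$.
We use the centroid of $\hat f$, compare \cite{JLP}.

By \eqref{equ_derivatives}, each $g\in W_3$ defines an endomorphism $\theta_g$ of $\hat V^*$ with $g(\alpha\beta\gamma)=\hat f(\theta_g(\alpha)\beta\gamma)$.
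Any two of them, say $\theta$ and $\theta'$, commute, because
\[
\hat f(\theta\theta'\alpha\cdot\beta\cdot\gamma)=\hat f(\alpha\cdot\theta\beta\cdot\theta'\gamma)=\hat f(\theta'\theta\alpha\cdot\beta\cdot\gamma).
\]
For $l\in\hat L$, the kernels of the $\theta_{l^3}$ intersect in $\hat L^\perp$, and their images span $Y$.
So every $\theta_g$ induces an endomorphism of $G_1$.
It is self-adjoint for all symmetric forms, hence it is a scalar $\lambda$, and then $g-\lambda\hat f\in T_{\hat L}$.
Therefore
\[
  E=(W_3\cap T_{\hat L})/S^3\hat L\ \subset\ (\hat V/\hat L)\otimes S^2\hat L
\]
has dimension at least $7-1-4=2$.
The derivatives of its elements with respect to $\hat L^*$ lie in $(W_2\cap\hat V\cdot\hat L)/S^2\hat L$.
This space has dimension $7-3-3=1$; let $q\in(\hat V/\hat L)\otimes\hat L$ span it.
Each non-zero $\alpha\in\hat L^*$ must then annihilate a non-zero element of $E$.
Such an element is $m\otimes l^2$ with $\alpha(l)=0$, so $q$ is proportional to $m\otimes l$.
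This cannot hold for two independent $\alpha$.

\smallskip
\emph{Step 3: a model of $\hat f$.}
Now let $d\ge4$, and assume $s>0$, as otherwise $M=0$ is a model.
Let $\hat I$ be the ideal of $\hat L$.
For $1\le i\le d-1$ put
\[
   G_i=\hat I_i/\{x\in\hat I_i:\hat f(x\hat I_{d-i})=0\}\ \simeq\ (\hat I_i\hook\hat f)/S^{d-i}\hat L .
\]
Here $S^{d-i}\hat L\subset\hat I_i\hook\hat f$ because $Y\subset\hat L^\perp$.
The sum of the $G_i$ is a graded module generated by $G_1$.
All elements of $S^i\hat L$ are derivatives of $\hat f$, so $\Ann(\hat f)_i\subset\hat I_i$.
Hence
\begin{equation}\label{equ_dim_G}
   \dim G_i=H_{\hat f}(i)-(i+1)-(d-i+1)\le s .
\end{equation}

We claim that multiplication by a general $\ell\in\hat V^*$ is injective on $G_1$.
Suppose its kernel $K(\ell)$ is always non-zero.
Let $K'$ be the span of the $K(\ell)$ over the open set where $\dim K(\ell)$ is least.
Put $m=d-2$ and choose general $\ell_1,\dots,\ell_m$.
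The partial sums of $K(\ell_1)+\dots+K(\ell_m)$ grow strictly until they reach $K'$.
So the whole sum equals $K'$ or has dimension at least $m$, and it lies in the kernel of $B_{\ell_1\cdots\ell_m}$.
In the first case $K'$ is a common kernel of all the $B_p$, which is impossible.
In the second case every $B_{\ell_1\cdots\ell_m}$ has rank at most $s-m\le1$.
A linear space of symmetric forms of rank at most one has dimension at most one.
So the projective class of $B_{\ell_1\cdots\ell_m}$ is constant in each argument, and hence constant.
Then the $B_p$ have a common kernel of dimension at least $m$, which is again impossible.
This proves the claim.

By \eqref{equ_dim_G} we get $G_2=\ell G_1$, and therefore $G_{i+1}=\ell G_i$ for $1\le i\le d-2$.
All these multiplications are bijective, because $G_{d-1}$ is dual to $G_1$.
Put $M=G_1$, $B=B_{\ell^{m}}$ and $X_\alpha=\ell^{-1}\alpha$, and let $\pi\colon\hat L^\perp\to M$ be the quotient map.
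The operators commute, since $\ell^2X_\alpha X_\beta u=\alpha\beta u$ in $G_3$.
They are self-adjoint, since $B(X_\alpha\cdot,\cdot)=B_{\alpha\ell^{m-1}}$.
Finally, $\ell X_uu'=uu'$ in $G_2$ and $\ell^mp(X)u=pu$ in $G_{d-1}$, which gives \eqref{equ_model} for $\hat f$.

\smallskip
\emph{Step 4: a model of $f$.}
Restrict these data along $\rho^*\colon V^*\to\hat V^*$, which maps $L^\perp$ to $\hat L^\perp$.
Then \eqref{equ_model} holds for $f$, but possibly no element of $V^*$ acts invertibly.
Split $M=M'\oplus M_0$ orthogonally, so that $V^*$ acts nilpotently on $M_0$ and a general $\ell_0\in V^*$ acts invertibly on $M'$.
Write $X_0=X_{\ell_0}$.

If $X_0^{d-2}=0$ on $M_0$, then all of $S^{d-2}V^*$ acts there by zero.
In this case the space $M'$, with the operators $X_0^{-1}X_\alpha$ and the form $B(X_0^{d-2}\cdot,\cdot)$, gives a model of $f$.

Otherwise, since $s\le d-1$, we have $M=M_0$, and $X_0$ is a single Jordan block of size $d-1$.
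Each $X_\alpha$ with $\alpha\in V^*$ is then a polynomial in $X_0$, of the form $\alpha(v)X_0+(\text{higher powers})$ for a fixed $v\in V$.
The one-dimensional space $M/X_0M$, with the operators $\alpha(v)$ and the form $B(X_0^{d-2}\cdot,\cdot)$, satisfies \eqref{equ_model} and gives a model of $f$.
\end{proof}

\section{Tame cases}\label{sect_tame}

\subsection{From a model to a finite scheme}

Let $d=2e\ge4$.
Fix a model of $f$ along $L$, and let $\cN=\ker\pi$.
There is an exact sequence
\[
   0\to S^2M\to\cI/\cI\cN\to\cI/\cI^2\to0,\qquad \cI/\cI^2=L^\perp\otimes\cO_{\PP L}(-1).
\]
So $H^0((\cI/\cI\cN)(d))$ is spanned by $H^0((S^2M)(d))$ and the image of $I_d$.
The functionals $\psi$ and $f$ glue to a functional $\varphi$ on this space.
Note that $\cN_L=\cN/\cI\cN$ is a sheaf on the line $\PP L$.

In a chart containing the support of $M$, let $N\subset J$ be the ideal of $\cN$, and put
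\[
   J_{[i]}=J^2+\spn{t^ju:\ u\in L^\perp,\ 0\le j<i}.
\]
Then $H^0((\cI/\cI\cN)(i))=J_{[i]}/JN$ and $H^0(\cN_L(i))=(N\cap J_{[i]})/JN$.

\begin{lemma}\label{lem_extension}
Suppose the model has length $s$, and there is a non-zero $g\in S^{e+1}L^*$ such that $\varphi$ vanishes on $g\cdot H^0(\cN_L(e-1))$.
Then $\crk(f)\le d+2+s$.
\end{lemma}

\begin{proof}
Choose the chart so that it also contains the roots of $g$.
Then $g\in k[t]$ has degree $e+1$, and $gN\cap J_{[d]}=g\cdot(N\cap J_{[e-1]})$.
So $\varphi$ extends from $J_{[d]}$ to a functional $\Phi$ on $J$ with $\Phi(gN)=0$.

Enlarge $P$ to
\[
  P'=P[z]/(z^2,zJ,zg)=P\oplus Z,\qquad Z=z\cdot k[t]/(g).
\]
Put $J'=J\oplus Z$, $N'=N\oplus Z$, and $\Phi(zh)=\Res(h/g)$ for $h\in k[t]$.
For $x,y\in J$ we have $\Phi(xy)=B(\pi x,\pi y)$, so the bilinear form $\Phi(xy)$ on $J'$ has radical $N'$.
The functional $x\mapsto\Phi(gx)$ on $J'$ vanishes on $N'$.
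Hence there is $\eta\in J'$ with $\Phi((g-\eta)J')=0$.
We may add any element of $Z$ to $\eta$, and the residue pairing on $k[t]/(g)$ is perfect.
So we can arrange that
\[
   \Phi(t^i\eta)=f(t^ig)\qquad\text{for }0\le i\le e-1 .
\]
Extend $\Phi$ to $P'=k[t]\oplus J'$ by setting $\Phi(t^i)=f(t^i)$ for $0\le i\le e$, and $\Phi(t^ig)=\Phi(t^i\eta)$ for all $i\ge0$.
Then $\Phi$ agrees with $f$ on the polynomials in $P$ of degree at most $d$, and it vanishes on the ideal $(g-\eta)$.

Let $\mathfrak a$ be the largest ideal of $P'$ contained in $\ker\Phi$.
Since $g-\eta\in\mathfrak a$, we have $\dim P'/(\mathfrak a+J')\le e+1$.
Next, $\dim J'/N'=s$.
Finally, $\Phi$ vanishes on $J'N'$ and on $gN'$, so $x\in N'$ lies in $\mathfrak a$ as soon as $\Phi(t^ix)=0$ for $0\le i\le e$.
Thus $\dim N'/(N'\cap\mathfrak a)\le e+1$.
Altogether $\dim P'/\mathfrak a\le d+2+s$, and Lemma~\ref{lem_algebra} applies to $P'/\mathfrak a$.
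\end{proof}

\subsection{Quartics in five variables and sextics in four variables}\label{sect_balanced}

These are the two cases with $d=2e\ge 4$ in which
\begin{equation}\label{equ_balanced}
   (n-2)(e-1)=e+1 .
\end{equation}

\begin{prop}\label{prop_balanced}
Assume \eqref{equ_balanced}.
If $f$ has a model along $L$ of length $s\le e+1$, then $\crk(f)\le d+2+s$.
\end{prop}

\begin{proof}
We may assume that the model has the least possible length.
Let $\cV$ be the image of $\cN$ in $\cI/\cI^2$, so that there is an exact sequence
\[
   0\to\cV\to L^\perp\otimes\cO_{\PP L}(-1)\to M/\cI M\to0 .
\]
Let $s'\le s$ be the length of $M/\cI M$.
Let $\chi\in S^{s'}L^*$ define its zeroth Fitting ideal on $\PP L$.
In a chart we take $\chi=\det(\ell'-\ell\, t\mid M/JM)$.

The kernel of $\cN_L\to\cV$ is contained in $S^2M$.
It is annihilated by $\cI$ and by the zeroth Fitting ideal of $M$, hence by $\chi$.
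Therefore we have a well defined pairing
\[
  \Psi\colon S^{e+1-s'}L^*\times H^0(\cV(e-1))\to k,\qquad \Psi(h,x)=\varphi(\chi h\tilde x),
\]
where $\tilde x\in H^0(\cN_L(e-1))$ is any lift of $x$.
If $\Psi(h,\cdot)=0$ for some $h\ne0$, then Lemma~\ref{lem_extension} with $g=\chi h$ finishes the proof.

The first factor has dimension $\nu=e+2-s'\ge1$.
By \eqref{equ_balanced}, the second has dimension $\nu-1+c$, where $c$ is the codimension of $\pi(J_{[e-1]})$ in $M$.
So we are done if $c=0$.

The chain $JM=\pi(J_{[0]})\subset\pi(J_{[1]})\subset\dotsb$ grows strictly until it reaches $M$.
If $c\ge2$, this forces $s=e+1$, $JM=0$ and $\dim\pi(L^\perp)=1$.
By \eqref{equ_model} we then have $f\equiv y^2A$ modulo $T_L$, for some $y\in V$ and $A\in S^{2e-2}L$.
The binary form $A$ lies in the span of a scheme $\Gamma\subset\PP L$ of length $e$.
The module $\cO_\Gamma$, with $\pi(u)=u(y)\cdot1$, gives a model of length at most $e$, contrary to minimality.

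There remains the case $c=1$, in which $\Psi$ is a square matrix of size $\nu$.
We will deform the model until its determinant vanishes.

\smallskip
\emph{A family of models.}
Let $v\in M$ span the orthogonal complement of $\pi(J_{[e-1]})$.
It is orthogonal to $JM$, so $Jv=0$.
Define $\epsilon_v(m)=B(v,m)v$.
This operator is self-adjoint, and its products with the operators $u_i$, in either order, are zero.
For $\lambda\in k$ replace the operator $t$ by
\[
   t_\lambda=t+\lambda\epsilon_v ,
\]
keeping $B$, the operators $u_i$ and $\pi|_{L^\perp}$.
We obtain a new module $M_\lambda$ and a map $\pi_\lambda\colon J\to M_\lambda$.
Since $\epsilon_v$ vanishes on $\pi(J_{[e-1]})$, we have $\pi_\lambda=\pi$ on $J_{[e]}$.
Now $\pi(J_{[e]})=M$, and $(I^2)_d$ is spanned by products of two elements of $I_e$.
So $M_\lambda$ is again a model of $f$ of length $s$.

The number $s'$, the space $N\cap J_{[e-1]}$, and hence also $H^0(\cV(e-1))$, do not depend on $\lambda$.
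Fix bases of the two factors of $\Psi$.
Let $D(\lambda)$ be the determinant of the pairing for $M_\lambda$, computed with $\chi_\lambda=\det(\ell'-\ell\,t_\lambda\mid M/JM)$.
It is a polynomial in $\lambda$.
If it has a root we are done, so assume that $D$ is a non-zero constant.
We will find a root in another chart.

\smallskip
\emph{Changing the chart.}
The space $k[t]v$ has dimension at least $e$.
Otherwise it is spanned by $v,\dots,t^{e-2}v$, so it is orthogonal to $\pi(L^\perp)$, and then $v$ is orthogonal to all of $M$.
Since $2e>s$, the space $k[t]v$ is not isotropic, that is $B(t^iv,v)\ne0$ for some $i$.
So $B((t-\tau)^{-1}v,v)$ is a non-zero rational function of $\tau$.
After a translation of $t$, which does not affect the family, we may assume that $t$ is invertible on $M$ and
\[
   \mu=B(t^{-1}v,v)\ne0 .
\]

Consider the second chart, with $\ell$ and $\ell'$ interchanged.
In both charts identify the module with $H^0(M(e))$, so that $B$ and $\pi\colon I_e\to M$ stay the same.
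The coordinates of the second chart act by $t^{-1}$ and $t^{-1}u_i$.
The hyperplane $\pi(J_{[e-1]})$ is replaced by its image under $t$, which is orthogonal to $v'=t^{-1}v$.
The construction above, carried out in the second chart, gives models $M'_{\lambda'}$ for all $\lambda'\in k$, and a polynomial $D'(\lambda')$.

If $1+\mu\lambda\ne0$, then
\[
  t_\lambda^{-1}=t^{-1}+\lambda'\epsilon_{v'}\quad\text{and}\quad t_\lambda^{-1}u_i=t^{-1}u_i,
  \qquad\text{where }\lambda'=\frac{-\lambda}{1+\mu\lambda}.
\]
Thus $M_\lambda$ and $M'_{\lambda'}$ are the same model.
Their pairings differ only through the normalisation of $\chi$.
In the second chart $\chi_\lambda$ is divided by
\[
   \det(-t_\lambda\mid M/JM)=(1+\mu\lambda)\det(-t\mid M/JM).
\]
Since $(1+\mu\lambda)^{-1}=1+\mu\lambda'$ and $D$ is constant, the polynomial $D'(\lambda')$ is a constant multiple of $(1+\mu\lambda')^\nu$.
It vanishes at $\lambda'=-1/\mu$, and Lemma~\ref{lem_extension} applies to the model $M'_{-1/\mu}$.
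\end{proof}

Suppose that $f$ is wild of border rank $r$, where either $(n,d)=(5,4)$ and $r\le9$, or $(n,d)=(4,6)$ and $r\le12$.
Then $r\le2d+1$ and $r-d-2\le e+1$.
Propositions~\ref{prop_structure} and~\ref{prop_balanced} give $\crk(f)\le r$, and (F3) gives $\sr(f)\le r$, a contradiction.
So all forms in these two ranges are tame.

\subsection{Quartics in four variables are tame}\label{sect_quartics}

By (F1) we may regard such a quartic as a form in five variables.
By Section~\ref{sect_balanced} it is tame if its border rank is at most $9$.
The remaining quartics are tame by (F5) and Lemma~\ref{lem_hypersurface}.
Together with the case of cubics \cite{BB15}, this proves the first part of Theorem~\ref{thm_main}.

\subsection{Cubics in five variables}

In this subsection $d=3$ and $\dim V=5$.
We first collect some cubics of small cactus rank.

\begin{lemma}\label{lem_small}
Let $a,b,y,m,m',m''\in V$ with $a\ne0$, and let $\kappa,\gamma\in k$.
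\begin{enumerate}
\item[(i)] $\crk(a^2m)\le2$ and $\crk(a^2m+ay^2)\le3$.
\item[(ii)] $\crk(a^2m+abm'+ay^2+\kappa b^2y+\gamma b^3)\le5$.
\item[(iii)] $\crk(a^2m+abm'+aym''+G(b,y))\le6$ for every binary cubic $G$.
\item[(iv)] If $E\subset S^2L$ has dimension $2$, then all forms in $V\cdot E+S^3L$ have cactus rank at most $4$.
\item[(v)] If $\Delta$ is a scheme of length $3$ on a smooth conic in a plane $\PP\Pi\subset\PP V$, then all forms in $V\cdot\spn\Delta_2+S^3\Pi$ have cactus rank at most $7$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the construction of Bernardi and Ranestad \cite{BR}.
Treat $b,y,m,m',m''$ as independent variables $z_i$, and let $Q$ and $G$ be a quadric and a cubic in them.
Let $A$ be the apolar algebra of $F=2m+Q+G$.
Put $\Phi(p)=\frac16(p\hook F)(0)$ and $v=a+\sum\partial_{z_i}\otimes z_i$.
Then $\Phi(v^3)=a^2m+aQ+G$.
By Lemma~\ref{lem_algebra}, the cactus rank of this cubic is at most the dimension of the space of all derivatives of $F$, for any values of the $z_i$ in $V$.

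In (i) that space is spanned by $F,1$, respectively by $F,y,1$.
In (ii) with $\kappa=0$ it is spanned by $F,\partial_bF,b,y,1$.
In (iii) it is spanned by $F,\partial_bF,\partial_yF,b,y,1$.

In (ii) with $\kappa\ne0$, we may assume $\gamma=0$ after changing $y$ and $m'$.
The coefficient of $t^4$ in $(a+v_1t+\dots+v_4t^4)^3$ is
\[
   3a^2v_4+6av_1v_3+3av_2^2+3v_1^2v_2 .
\]
This is our cubic if $v_1,v_2,v_3,v_4$ are suitable multiples of $b,y,m',m$.
So Lemma~\ref{lem_algebra} applies with $A=k[t]/(t^5)$.

In (iv) we have $E=\spn\Delta_2$ for a divisor $\Delta$ of degree $2$ on $\PP L$, and $\spn{2\Delta}_3=S^3L$.
So Lemma~\ref{lem_doubling} applies.

For (v), consider the plane cubics orthogonal to $\Pi\cdot\spn\Delta_2+\spn{2\Delta}_3$.
They vanish on $2\Delta$, and their partial derivatives vanish on $\Delta$.
If one of them is divisible by the conic, then the residual linear form vanishes on $\Delta$, so it is zero.
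Hence these cubics embed into the one-dimensional space of binary sextics vanishing on $2\Delta$.
Thus $\Pi\cdot\spn\Delta_2+\spn{2\Delta}_3$ and one suitable cube span $S^3\Pi$, and Lemma~\ref{lem_doubling} gives the bound $6+1$.
\end{proof}

To \emph{shift} a vector $y$ means to replace it by $y+l$ with $l\in L$.
For $a\in L$ and $q\in S^2L$, a shift in the expression $ay^2+yq$ changes $q$ by an arbitrary element of $aL$, at the cost of a term in $S^3L$.
If $a,c$ is a basis of $L$, then $S^2L=aL\oplus\spn{c^2}$ and $S^3L=a^2L+c^2L$.
Any $q\in S^2L\setminus aL$ lies in $\spn{a^2,c^2}$ for some such $c$.

\begin{lemma}\label{lem_six}
If $\Pi=L\oplus\spn y$ and $f\in T_L+S^3\Pi$, then $\crk(f)\le6$.
\end{lemma}

\begin{proof}
Since $\dim V/\Pi=2$, there is a two-dimensional $E\subset S^2L$ such that
\[
   f\equiv\varepsilon y^3+ay^2+yq\pmod{V\cdot E+S^3L},
\]
with $\varepsilon\in k$, $a\in L$ and $q\in S^2L$.
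If $\varepsilon\ne0$, shift $y$ so that $a=0$.

Suppose that $a=0$ or $a^2\notin E$.
Choose $c\in L$ with $c^2\notin E$ and $a\in\spn c$.
We may take $q\in\spn{c^2}$.
The right hand side is then a binary cubic in $c,y$, so $\crk(f)\le4+2$ by Lemma~\ref{lem_small}(iv).

Otherwise $\varepsilon=0$, $a\neq 0$ and $a^2\in E$, so $E=\spn{a^2,c^2}$ or $E=aL$.
In the first case shift $y$ so that $q\in\spn{c^2}$.
Then $f\in ay^2+a^2V+c^2V$, and $\crk(f)\le3+2$.
In the second case Lemma~\ref{lem_small}(iii) applies.
\end{proof}

\begin{lemma}\label{lem_seven}
Let $L\subset V'$ with $\dim V'=4$, and let $f\in T_L+S^3V'$.
If the image of $V^*\hook f$ in $S^2(V/L)$ has dimension at most $2$, then $\crk(f)\le7$.
\end{lemma}

\begin{proof}
That image lies in a two-dimensional subspace $\Sigma\subset S^2(V'/L)$.
We can choose $V'=L\oplus\spn{y_1,y_2}$ and $V=V'\oplus\spn{y_3}$ so that $\Sigma=\spn{y_1^2,y_1y_2}$ or $\Sigma=\spn{y_1^2,y_2^2}$.
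Let $y_1q_1+y_2q_2+y_3q_3$, with $q_i\in S^2L$, be the part of $f$ that is linear in the $y_i$.

\smallskip
\emph{Case 1: $\Sigma=\spn{y_1^2,y_1y_2}$.}
With $\Pi=L\oplus\spn{y_1}$ we have
\[
   f\in y_2Q+y_3q_3+S^3\Pi,\qquad Q=\varepsilon y_1^2+ay_1+q_2,\quad \varepsilon\in k,\ a\in L.
\]
If $\varepsilon=0$ and $a=0$, then Lemma~\ref{lem_six} applies.
By Lemma~\ref{lem_small}(v), we are also done whenever $Q,q_3\in\spn\Delta_2$ for a scheme $\Delta$ of length $3$ on a smooth conic in $\PP\Pi$.
Below, $y$ is a suitable shift of $y_1$.
\begin{itemize}
\item If $\varepsilon\ne0$, then $Q=\varepsilon y^2+q$ with $q\in S^2L$.
Take for $\Delta$ the union of $[y]$ and a divisor of degree $2$ on $\PP L$ whose span contains $q$ and $q_3$.
\item If $\varepsilon=0$, $a\ne0$ and $q_3\notin aL$, then $q_3\in\spn{a^2,c^2}$ and $Q=ay+\kappa c^2$.
Take the union of $[c]$ and the tangent vector at $[a]$ pointing to $[y]$.
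\item If $\varepsilon=0$, $a\ne0$ and $q_3\in aL$, write $L=\spn{a,b}$ and $Q=ay+\kappa b^2$.
If $\kappa\ne0$, take the scheme $t^3=0$ on the conic $a+tb+t^2y/(2\kappa)$, for which $\spn\Delta_2=\spn{a^2,ab,Q}$.
If $\kappa=0$, use Lemma~\ref{lem_small}(iii) instead.
\end{itemize}

\emph{Case 2: $\Sigma=\spn{y_1^2,y_2^2}$.}
Now
\[
   f\equiv y_1^2(\varepsilon_1y_1+a)+y_2^2(\varepsilon_2y_2+b)\pmod{T_L},\qquad \varepsilon_i\in k,\ a,b\in L .
\]
If some $\varepsilon_i\ne0$, then the corresponding summand is a cube modulo $T_L$, and Lemma~\ref{lem_six} gives $\crk(f)\le6+1$.
So let $\varepsilon_1=\varepsilon_2=0$.
If $a,b$ are dependent, then the image of $V^*\hook f$ is spanned by a single binary quadric, and another choice of $\Sigma$ puts us in Case~1.

So let $a,b$ be a basis of $L$.
Shift $y_2$ so that $q_2\in\spn{a^2}$.
Then
\[
   f'=f-by_2^2\ \in\ ay_1^2+y_1q_1+y_3q_3+a^2V+S^3L,
\]
and it is enough to show that $\crk(f')\le5$.
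If $q_3\in aL$, this is Lemma~\ref{lem_small}(ii).
Otherwise $q_3\in\spn{a^2,c^2}$, and we shift $y_1$ so that $q_1\in\spn{c^2}$.
Then $f'\in ay_1^2+a^2V+c^2V$, so $\crk(f')\le3+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cubics}]
The cubic \eqref{equ_perazzo} is wild by \cite{BB15}.
Let $f$ be wild of border rank $r\le7$, and apply Proposition~\ref{prop_structure}.
If $r=6$ or $r=7$, then Lemma~\ref{lem_six} or Lemma~\ref{lem_seven} gives $\crk(f)\le r$, and $f$ is tame by (F3).
So $r=5$ and $f\in T_L$.

Write $f\in y_1q_1+y_2q_2+y_3q_3+S^3L$, where $q_i\in S^2L$ and the $y_i$ span a complement of $L$.
By Lemma~\ref{lem_small}(iv) and (F3), the $q_i$ form a basis of $S^2L$.
Shifting the $y_i$ removes the term in $S^3L$.
A linear change of the $y_i$ then replaces the $q_i$ by the basis $x_0^2$, $-(x_0+x_1)^2$, $x_1^2$, where $L=\spn{x_0,x_1}$.
So $f$ is the cubic \eqref{equ_perazzo}.

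That cubic has smoothable rank $6$, so all points of $\sigma_7(v_3(\PP^4))$ have cactus rank at most $7$.
The remaining cubics are tame by (F5) and Lemma~\ref{lem_hypersurface}.
\end{proof}

\section{Wild cases}\label{sect_wild}

Let $V$ have a basis $x_0,x_1,y_0,\dots,y_{n-3}$, with dual basis $\alpha_0,\alpha_1,\beta_0,\dots,\beta_{n-3}$.
Put $L=\spn{x_0,x_1}$, so that $I=(\beta_0,\dots,\beta_{n-3})$.

\subsection{Border rank $d+2$}

By Proposition~\ref{prop_structure}, a wild form has border rank at least $d+2$.
If equality holds, then in a suitable basis
\begin{equation}\label{equ_tangent}
   f=\sum_{j=0}^{n-3}y_jA_j+C,\qquad A_j\in S^{d-1}L,\quad C\in S^dL .
\end{equation}
So the next proposition describes all wild forms of border rank $d+2$.
The obstruction in its proof is the failure of a Lefschetz property, an idea used in \cite{HMV,DG}.

\begin{prop}\label{prop_d_plus_2}
Let $d\ge3$ and $w=\lfloor d/2\rfloor+1$.
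The form \eqref{equ_tangent} is wild if and only if no non-zero $g\in k[\alpha_0,\alpha_1]_w$ annihilates all the $A_j$.
In that case $\br(f)=d+2$.
\end{prop}

\begin{proof}
Suppose such a $g$ exists, and let $\Delta\subset\PP L$ be its divisor.
Then $A_j\in\spn\Delta_{d-1}$, and $\spn{2\Delta}_d=S^dL$ because $2w\ge d+1$.
Lemma~\ref{lem_doubling} gives $\sr(f)\le2w\le d+2$.
A wild form has $\sr(f)>\br(f)\ge d+2$, so $f$ is tame.

Suppose there is no such $g$.
Then the $A_j$ have no common annihilator in $k[\alpha_0,\alpha_1]$ of any degree up to $w$.
Let $i\in\{w-1,w\}$.
Since $i\le w$, we have $\Ann(f)_i\subset I_i$.
Since $d-i\le w$, the derivatives of the $A_j$ span $S^{d-i}L$, so $I_i\hook f=S^{d-i}L$.
Hence $H_f(i)=(i+1)+(d-i+1)=d+2$, and $\br(f)=d+2$ by (F1) and (F2).

Assume $f\in\spn R_d$ for a scheme $R$ of length at most $d+2$.
By (F1), $I(R)$ and $\Ann(f)$ agree in degrees $w-1$ and $w$.
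As $I(R)$ is saturated, multiplication by a general linear form is injective from $(S/\Ann f)_{w-1}$ to $(S/\Ann f)_w$.
But it maps the image of $I_{w-1}$, of dimension $d-w+2$, into the image of $I_w$, of dimension $d-w+1$.
This contradiction shows that $\sr(f)\ge\crk(f)>d+2$.
\end{proof}

For $0\le p\le w$, the form $g=\sum_{i=0}^wg_i\alpha_0^{w-i}\alpha_1^i$ annihilates $x_0^{d-1-p}x_1^p$ if and only if $g_i=0$ whenever $p-(d-w)<i\le p$.
So we can choose monomials $A_j$ with no common annihilator of degree $w$, provided that
\[
   (n-2)(d-w)\ge w+1 .
\]
For $n\ge4$ and $d\ge3$, this inequality fails only when $(n,d)$ is $(4,3)$, $(4,4)$, $(4,6)$ or $(5,4)$.
In all other cases the least border rank of a wild form is therefore $d+2$.

\subsection{Border rank of $f_4$ and $f_6$}

Put $l(t)=x_0+tx_1$.
Put $y(t)=y_0+ty_1+t^2y_2$ if $d=4$, and $y(t)=y_0+t^2y_1$ if $d=6$.
With $d=2e$, the form $f_d$ is proportional to the coefficient of $t^{e+1}$ in $l(t)^{d-2}y(t)^2$.
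Taking divided differences, we see that it is a limit of linear combinations of $e+2$ forms $l^{d-2}y^2$ with $l\in L$.
Moreover
\[
   \binom d2\,l^{d-2}y^2=\lim_{\epsilon\to0}\epsilon^{-2}\bigl((l+\epsilon y)^d-l^d-d\epsilon\, l^{d-1}y\bigr),
\]
and the last two terms lie in the linear space $T_L$.
So $f_d$ is a limit of sums of $e+2$ powers and one element of $T_L$.
By (F2), $\br(f_d)\le(e+2)+(d+2)$, that is $\br(f_4)\le10$ and $\br(f_6)\le13$.

For the lower bounds, sort the derivatives of order $e$ by their degree in the $y_j$.
The second derivatives of $f_4$ have the basis
\begin{gather*}
 y_1y_2,\ \ y_1^2+2y_0y_2,\ \ y_0y_1;\qquad x_0^2,\ \ x_0x_1,\ \ x_1^2;\\
 x_0y_0,\ \ x_0y_1+x_1y_0,\ \ x_0y_2+x_1y_1,\ \ x_1y_2 .
\end{gather*}
The third derivatives of $f_6$ have the basis
\begin{gather*}
 x_0y_1^2,\ \ x_0y_0y_1,\ \ x_1y_0y_1,\ \ x_1y_0^2;\qquad x_0^3,\ \ x_0^2x_1,\ \ x_0x_1^2,\ \ x_1^3;\\
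 x_0^2y_0,\ \ x_0x_1y_0,\ \ x_0^2y_1+x_1^2y_0,\ \ x_0x_1y_1,\ \ x_1^2y_1 .
\end{gather*}
Hence $\br(f_4)=H_{f_4}(2)=10$ and $\br(f_6)=H_{f_6}(3)=13$.

\subsection{Cactus rank of $f_4$ and $f_6$}

We use the saturation argument of \cite[Section~4.2]{BB15}.
Suppose $f_d\in\spn R_d$ for a scheme $R$ of length at most $H_{f_d}(e)$.
By (F1), $I(R)$ contains $\Ann(f_d)_e$.

For $d=4$, the ideal $I(R)$ thus contains
\[
  \beta_0^2,\quad\beta_2^2,\quad\beta_1^2-\beta_0\beta_2,\quad\alpha_1\beta_0-\alpha_0\beta_1,\quad\alpha_1\beta_1-\alpha_0\beta_2 .
\]
For $d=6$, it contains
\[
  \beta_0^3,\quad\beta_1^3,\quad\alpha_0\beta_0^2,\quad\alpha_1\beta_1^2,\quad\alpha_1^2\beta_0-\alpha_0^2\beta_1 .
\]
In both cases $R$ is supported on $\PP L$.
On the part of $R$ where $\alpha_0\ne0$, every $\beta_j$ is a multiple of $\beta_0$, and $\beta_0^2=0$.
Where $\alpha_1\ne0$, the same holds with $\beta_{n-3}$ in place of $\beta_0$.
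So all products $\beta_i\beta_j$ vanish on $R$, and they annihilate $f_d$.
This is false, because $\beta_0\beta_1\hook f_d\ne0$.

Therefore $\sr(f_d)\ge\crk(f_d)>\br(f_d)$ for $d=4$ and $d=6$.
Together with Sections~\ref{sect_balanced} and~\ref{sect_quartics}, this completes the proof of Theorem~\ref{thm_main}.

\end{document}
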